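# Frequently universal Taylor series from Runge's theorem and the binomial formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charpentier and Maronikolakis constructed Taylor series that are frequently universal for the logarithmic density, and for the natural density on a fixed compact set outside the closed unit disc. Their proofs rest on a potential-theoretic theorem about incomplete polynomials. We replace that theorem by one application of Runge's theorem and the binomial formula, and we shorten both constructions. For the natural density the series is given by a single formula. We also give short proofs of their approximation theorems, and show that the natural-density result fails on arcs of the unit circle.

## 1. Introduction

Let $\mathbb D$ be the open unit disc and $H(\mathbb D)$ the space of holomorphic functions on it, with locally uniform convergence. For $f=\sum a_kz^k$ put $S_nf=\sum_{k\le n}a_kz^k$. For a compact set $K$, let $A(K)$ be the space of continuous functions on $K$ that are holomorphic in its interior, with the supremum norm $\|\cdot\|_K$. Sets called $K$ are assumed nonempty.

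Let $\mathcal M$ be the family of compact subsets of $\mathbb C\setminus\mathbb D$ with connected complement. The lower natural and logarithmic densities of a set $E$ of nonnegative integers are
$$\underline d(E)=\liminf_{N\to\infty}\frac{|E\cap[1,N]|}{N},\qquad \underline d_{\log}(E)=\liminf_{N\to\infty}\frac1{\log N}\sum_{n\in E\cap[1,N]}\frac1n .$$

The main results of Charpentier and Maronikolakis [CM] are the following. We state the second in its stronger form, [CM, Theorem 3.5].

**Theorem A.** *There is a dense set of $f\in H(\mathbb D)$ such that, for every $K\in\mathcal M$ and every nonempty open $V\subset A(K)$,*
$$\underline d_{\log}\{n:S_nf\in V\}>0 .$$

**Theorem B.** *Let $K\in\mathcal M$ be disjoint from $\overline{\mathbb D}$. There is a dense set of $f$ in the disc algebra $A(\overline{\mathbb D})$ such that, for every nonempty open $V\subset A(K)$,*
$$\underline d\{n:S_nf\in V\}>0 .$$

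### Previous work

Nestoridis [N] proved that a generic $f\in H(\mathbb D)$ has partial sums dense in $A(K)$ for all $K\in\mathcal M$. Mouze and Munnier [MM1, MM2] showed that no $f$ satisfies the conclusion of Theorem A with $\underline d$ in place of $\underline d_{\log}$. They asked what happens for the logarithmic density, and for a single compact set.

The only earlier proofs of Theorems A and B that I know are those of [CM]. They have three parts.

1. A Bernstein–Walsh theorem for incomplete polynomials. Its proof uses Fekete polynomials, Green functions, the Harnack distance and the Fekete–Szegő theorem. It extends results of Costakis and Tsirivas [CT] and of Charpentier, Levenberg and Wielonsky [CLW].
2. Two lemmas producing separated sets of positive density, based on [CEMM] and [EM].
3. Two inductive constructions, which apply the approximation theorem to the error accumulated so far.

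### What is new

Sections 2–4 prove Theorems A and B in full.

- Part 1 is replaced by Lemma 1, whose proof is a binomial expansion. It suffices to approximate the two constants $0$ and $1$, since multiplication then gives every polynomial target. No potential theory, contour integral or quantitative approximation theorem is used.
- Theorem B needs no induction. The accumulated errors converge to one function, which merely translates a dense set, so they never have to be corrected.
- Theorem A comes from one explicit recursion.
- No lemma on separated sets is needed. Each density bound comes from counting a single interval.

Two further sections are independent of these proofs. Section 5 gives short proofs of the approximation theorems of [CM], namely Theorems C, D, E and 2.11. Section 6 answers [CM, Question 3.17] negatively: Theorem B does not extend to all $K\in\mathcal M$. I have not found this last result in the literature.

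### Borrowed ideas

The binomial tail in Lemma 1 is the familiar "majority" polynomial used for error reduction; see [MR] for amplification of approximations. Building overconvergent series from powers of one polynomial goes back to Porter and Ostrowski. From [CM], [CEMM] and [EM] I keep the plan of placing polynomial blocks at exponential or doubly exponential scales. The growth estimate in Section 4 is also used in [CM]. Scheduling targets by the $2$-adic valuation is standard in linear dynamics.

### Tools and conventions

For a compact set $X$ with connected complement we use two classical theorems [Ru, Chapters 13 and 20].

- *Runge:* every function holomorphic near $X$ is a uniform limit of polynomials on $X$.
- *Mergelyan:* the polynomials are dense in $A(X)$.

We also use the standard fact that the union of two disjoint compact sets with connected complements has connected complement (a case of Janiszewski's theorem [P, §1.1]). All three are used in [CM] as well.

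A polynomial has *spectrum in* $[k,n]$ if it is a linear combination of $z^k,\dots,z^n$. It is *rational* if its coefficients lie in $\mathbb Q+i\mathbb Q$. Let $\nu(j)$ be the exponent of $2$ in the positive integer $j$. For each $t\ge0$, the set $\{j:\nu(j)=t\}$ is an arithmetic progression with difference $2^{t+1}$.

Adding a polynomial to $f$ adds it to all but finitely many $S_nf$, and so preserves the properties in Theorems A and B. Polynomials are dense in $H(\mathbb D)$ and in $A(\overline{\mathbb D})$. Hence **it suffices to construct one function $f$** for each theorem.

## 2. The lemma

**Lemma 1.** *Let $L$ be a closed disc centred at $0$, and let $K$ be a compact set with connected complement, disjoint from $L$. There is an integer $d=d(K,L)\ge1$ such that, for every $m\ge1$, some polynomial $Q_m$ with spectrum in $[m,dm]$ satisfies*
$$\|Q_m\|_L\le2^{-m},\qquad \|1-Q_m\|_K\le2^{-m}.$$

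*Proof.* By Runge's theorem, some polynomial is within $1/20$ of $0$ on $L$ and within $1/20$ of $1$ on $K$. Subtracting its constant term gives a polynomial $q$ with
$$q(0)=0,\qquad \|q\|_L\le\tfrac1{10},\qquad \|1-q\|_K\le\tfrac1{10}.$$
Split the expansion of $1=(q+(1-q))^{2m}$ in two:
$$Q_m=\sum_{k=m}^{2m}\binom{2m}{k}q^k(1-q)^{2m-k},\qquad 1-Q_m=\sum_{k=0}^{m-1}\binom{2m}{k}q^k(1-q)^{2m-k}.$$
The polynomial $Q_m$ is divisible by $q^m$, hence by $z^m$. Its degree is at most $dm$, where $d=2\deg q$.

In the first sum on $L$, and in the second sum on $K$, each product $q^k(1-q)^{2m-k}$ has $m$ factors of modulus at most $1/10$. Its other $m$ factors have modulus at most $11/10$. The binomial coefficients add up to at most $4^m$. So both norms are at most $(0.44)^m\le2^{-m}$. ∎

## 3. Proof of Theorem B

List the rational polynomials as $g_0,g_1,\dots$, inserting copies of $0$ where needed, so that $\deg g_t\le t$ and $\|g_t\|_{K\cup\overline{\mathbb D}}\le t$. Put $\varphi_0=0$ and $\varphi_j=g_{\nu(j)}$ for $j\ge1$. Take $d$ and $Q_m$ from Lemma 1 with $L=\overline{\mathbb D}$. Put $a=d+2$ and define
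$$f=\sum_{j\ge1}(\varphi_j-\varphi_{j-1})\,Q_{a^j}.\tag{1}$$

The $j$-th term is bounded by $2j\,2^{-a^j}$ on $\overline{\mathbb D}$, so $f\in A(\overline{\mathbb D})$. This term has spectrum in $[a^j,da^j+j]\subset[a^j,(a-1)a^j]$. Hence, for $n$ in the interval $I_j=[(a-1)a^j,a^{j+1})$, the partial sum $S_nf$ consists of the first $j$ terms of (1). By telescoping,
$$S_nf=\varphi_j-h_j\quad(n\in I_j),\qquad\text{where}\quad h_j=\sum_{i=1}^j(\varphi_i-\varphi_{i-1})(1-Q_{a^i}).$$
The $i$-th term of $h_j$ is bounded by $2i\,2^{-a^i}$ on $K$. So $h_j$ converges in $A(K)$ to some $h$.

Let $V\subset A(K)$ be open and nonempty. By Mergelyan's theorem, $g_t-h\in V$ for some $t$. Then $S_nf\in V$ for all $n\in I_j$, whenever $\nu(j)=t$ and $j$ is large.

Put $\Delta=2^{t+1}$. Given a large $N$, take the largest $j$ with $\nu(j)=t$ and $a^{j+1}\le N$. By maximality, $N<a^{j+\Delta+1}$. So $I_j\subset[1,N]$ contains $a^j>a^{-\Delta-1}N$ integers. Since $j\to\infty$ with $N$,
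$$\underline d\{n:S_nf\in V\}\ge a^{-\Delta-1}>0.\qquad∎$$

## 4. Proof of Theorem A

**The targets.** As in [N], countably many compact sets suffice. Consider the sets
$$\{z:\ 1\le|z|\le R,\ \operatorname{dist}(z,\gamma)\ge\varepsilon\},$$
where $R>1$ and $\varepsilon>0$ are rational, and $\gamma$ is a polygonal path with vertices in $\mathbb Q+i\mathbb Q$ joining $0$ to $\{|z|>R\}$. The complement of such a set is connected, since it consists of $\mathbb D$ and $\{|z|>R\}$ joined by the $\varepsilon$-neighbourhood of $\gamma$. Every $K\in\mathcal M$ lies in one of these sets, because $\gamma$ can be drawn in the domain $\mathbb C\setminus K$.

Let $(K_t,g_t)_{t\ge0}$ list all pairs consisting of a nonempty set of this form and a rational polynomial.

**The schedule.** For $s\ge1$ put $L_s=\{|z|\le1-2^{-s}\}$. Let $B(s)$ be the largest of the finitely many numbers
$$d(K_t,L_s),\qquad \deg g_t,\qquad \|g_t\|_{K_t\cup\overline{\mathbb D}},\qquad \max_{K_t}|z|\qquad(0\le t\le s).$$
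For $j\ge B(1)$, let $s_j$ be the largest $s\le j$ with $B(s)\le j$, and put $t_j=\min(\nu(j),s_j)$. Then $s_j\to\infty$, and the four numbers above are at most $j$ when $(t,s)=(t_j,s_j)$.

Put $m_j=2^{3^j}$. Since $m_j=m_{j-1}^3$, we can fix an integer $j_0\ge B(1)$ such that
$$\bigl(j+(2j)^{m_{j-1}^2}\bigr)\,2^{-m_j}\le2^{-j}\qquad(j>j_0).\tag{2}$$

**The recursion.** Let $T_j$ be the polynomial $Q_{m_j}$ given by Lemma 1 for $K_{t_j}$ and $L_{s_j}$. Define
$$f_{j_0}=0,\qquad f_j=f_{j-1}+(g_{t_j}-f_{j-1})\,T_j\quad(j>j_0).$$
We claim that, for all $j>j_0$,
$$\deg f_j\le m_j^2,\qquad \|f_j-f_{j-1}\|_{L_{s_j}}\le2^{-j},\qquad \|g_{t_j}-f_j\|_{K_{t_j}}\le2^{-j}.\tag{3}$$

Assume this for all earlier indices. Then $\deg f_{j-1}\le m_{j-1}^2$, and $|f_{j-1}|\le1$ on $\{|z|\le1/2\}$. Apply the maximum principle to $f_{j-1}(z)/(2z)^{m_{j-1}^2}$ outside that disc. It gives $|f_{j-1}|\le(2j)^{m_{j-1}^2}$ on $\{|z|\le j\}$. Thus
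$$|g_{t_j}-f_{j-1}|\le j+(2j)^{m_{j-1}^2}\quad\text{on }K_{t_j}\cup L_{s_j}.$$
The two norm bounds in (3) now follow from Lemma 1, (2) and the identities
$$f_j-f_{j-1}=(g_{t_j}-f_{j-1})T_j,\qquad g_{t_j}-f_j=(g_{t_j}-f_{j-1})(1-T_j).$$
Finally, $\deg f_j\le\max(j,m_{j-1}^2)+jm_j\le(j+1)m_j\le m_j^2$. This proves (3).

By (3), and since $s_j\to\infty$, the sequence $f_j$ converges in $H(\mathbb D)$ to some $f$. Every $T_i$ with $i>j$ is divisible by $z^{m_{j+1}}$. Therefore
$$S_nf=f_j\qquad\text{for }n\in J_j=[m_j^2,m_j^3).$$

**The density.** Let $K\in\mathcal M$, and let $V\subset A(K)$ be open and nonempty. By Mergelyan's theorem there is $t$ with $K\subset K_t$ and $g_t\in V$. For large $j$ with $\nu(j)=t$ we have $t_j=t$, and (3) gives $S_nf\in V$ for all $n\in J_j$.

Put $\Delta=2^{t+1}$. Given a large $N$, take the largest $j$ with $\nu(j)=t$ and $m_{j+1}\le N$. Then $J_j\subset[1,N]$ and $N<m_{j+\Delta+1}$, so
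$$\sum_{n\in J_j}\frac1n\ \ge\ \log m_j\ >\ 3^{-\Delta-1}\log N .$$
Hence $\underline d_{\log}\{n:S_nf\in V\}\ge3^{-\Delta-1}>0$. ∎

## 5. The approximation theorems

These results were not needed above, but they too have short proofs. Let $K\subset\mathbb C\setminus\{0\}$ and $L\subset\mathbb C$ be disjoint compact sets, with $L$ possibly empty. Let $U\supset K$ be bounded and open, and put
$$\Lambda=\frac{2\max_{K\cup L}|z|}{\min_K|z|}.$$
For integers $0\le k\le n$, say that $[k,n]$ *achieves error* $\varepsilon$ if, for every $\varphi\in A(\overline U)$, some polynomial $P$ with spectrum in $[k,n]$ satisfies
$$\|P-\varphi\|_K\le\varepsilon\|\varphi\|_{\overline U},\qquad \|P\|_L\le\varepsilon\|\varphi\|_{\overline U}.$$

**Theorem 2** ([CM]). *In (i)–(iii), assume that $K$ and $L$ have connected complements.*

*(i) There are $C>0$ and $G\in(0,1)$ such that every $[k,n]$ achieves error $C\Lambda^kG^{n-k}$.*

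*(ii) There are $\tau>1$ and $\theta\in(0,1)$ such that $[\lfloor n/\tau\rfloor,n]$ achieves error $\theta^n$ for all large $n$.*

*(iii) If $\tau_n\to\infty$, then $[\lfloor n/\tau_n\rfloor,n]$ achieves error $\theta^n$ for all large $n$, with the same $\theta$.*

*(iv) If $K$ is polar and $L=\emptyset$, there are $\tau_n>1$ and $\eta_n>0$, with $\tau_n\to1$ and $\eta_n\to0$, such that $[\lfloor n/\tau_n\rfloor,n]$ achieves error $\eta_n^n$ for all large $n$.*

Parts (ii), (iii) and (iv) are Theorems C, D and E of [CM]. Part (i), with $k=\lfloor n/\tau\rfloor$, implies their Theorem 2.11. Their Remark 2.12 also expresses an admissible $G$ through a Green function. Our $G$ comes instead from the degrees of finitely many Runge polynomials.

We start from a Hermite-type formula, as [CM] does. The simplification is that powers of finitely many fixed polynomials can be used in it. This removes potential theory from (i)–(iii). Part (iv) no longer needs the capacity estimates of [CM, Lemmas 2.16 and 2.17].

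*Proof.* Let $\Omega=\{w\in U\setminus L:|w|>\frac12\min_K|z|\}$. Choose a polygonal cycle $\Gamma$ in $\Omega\setminus K$ with winding number $1$ on $K$ and $0$ off $\Omega$ [Ru, Theorem 13.5].

Suppose that for each $w\in\Gamma$ we have a polynomial $u_w$ of degree at most $n-k$, with $u_w(w)=1$ and with coefficients piecewise continuous in $w$. Then
$$P(z)=\frac1{2\pi i}\int_\Gamma\varphi(w)\Bigl(\frac zw\Bigr)^k\,\frac{1-u_w(z)}{w-z}\,dw$$
is a polynomial with spectrum in $[k,n]$. If the term $u_w(z)$ is deleted, Cauchy's formula shows that the right side equals $\varphi$ on $K$ and $0$ on $L$. So $[k,n]$ achieves error
$$C_0\,\Lambda^k\sup_{w\in\Gamma}\|u_w\|_{K\cup L},\qquad C_0=\frac{\operatorname{length}\Gamma}{2\pi\operatorname{dist}(\Gamma,K\cup L)}.\tag{4}$$

(i) For each $w\in\Gamma$, Runge's theorem applied to $1/(w-z)$ gives a polynomial $p$ with $|1-(w-z)p(z)|<1/2$ on $K\cup L$. The same $p$ works for nearby $w$. So $\Gamma$ can be cut into finitely many segments, each served by one polynomial $p$. Let the integer $d\ge1$ exceed all their degrees. On each segment take
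$$u_w(z)=\bigl(1-(w-z)p(z)\bigr)^{\lfloor(n-k)/d\rfloor}.$$
Then (4) gives (i) with $G=2^{-1/d}$ and $C=2C_0$.

(ii) Fix $\theta\in(G,1)$, and take $\tau>1$ so large that $(\Lambda/G)^{1/\tau}G<\theta$. For large $n$ and every $k\le n/\tau$, the error $C(\Lambda/G)^kG^n$ in (i) is at most $\theta^n$.

(iii) This follows from (ii), since eventually $\tau_n\ge\tau$.

(iv) Since $K$ is polar, there are monic polynomials $p_\ell$ of degree $\ell$, with zeros in $K$, such that $\|p_\ell\|_K^{1/\ell}\to0$. This is trivial for finite $K$, and otherwise holds for the Fekete polynomials [Ra, Theorems 5.5.2 and 5.5.4]. Take $\ell=n-k$ and $u_w=p_\ell/p_\ell(w)$. Then
$$\|u_w\|_K\le\varepsilon_\ell^\ell,\qquad\text{where}\quad\varepsilon_\ell=\frac{\|p_\ell\|_K^{1/\ell}}{\operatorname{dist}(\Gamma,K)}\to0 .$$
Fix an integer $s\ge1$ and let $k=\lfloor n/(1+1/s)\rfloor$, so that $\ell\ge n/(s+1)$. For all $n$ from some $N_s$ on, the error (4) is at most
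$$C_0\bigl(\Lambda\,\varepsilon_\ell^{1/(s+1)}\bigr)^n\le s^{-n}.$$
Choose the $N_s$ strictly increasing. Put $\tau_n=1+1/s$ and $\eta_n=1/s$ for $N_s\le n<N_{s+1}$. ∎

## 6. Theorem B fails on arcs of the unit circle

Question 3.17 of [CM] asks whether, for every $K\in\mathcal M$, some $f\in H(\mathbb D)$ satisfies the density conclusion of Theorem B. The answer is no.

**Proposition 3.** *Let $K\in\mathcal M$ contain a nondegenerate arc of the unit circle, and let $f=\sum a_kz^k\in H(\mathbb D)$. Then at least one of the sets*
$$E_0=\{n:\|S_nf\|_K<1\},\qquad E_1=\{n:\|S_nf-3\|_K<1\}$$
*has lower natural density zero.*

*Proof.* After a rotation, $K\supset\{e^{ix}:|x|\le\delta\}$ for some $\delta>0$. Suppose both sets have positive lower density. Then there is $\lambda>1$ such that both meet $[N,\lambda N]$ for all large $N$.

Fix an integer $b\ge2/\delta$. For a large integer $m$, choose $n_0\in E_0$ and $n_1\in E_1$ in $[bm,\lambda bm]$. The polynomial $P=S_{n_1}f-S_{n_0}f$ satisfies $\operatorname{Re}P>1$ on $K$. Its terms are of the form $\pm a_kz^k$ with $bm<k\le\lambda bm$.

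Substitute $z=e^{i(x_1+\dots+x_m)/m}\in K$, and average over the cube $[-\delta,\delta]^m$. The average of $z^k$ is
$$\Bigl(\frac{\sin(k\delta/m)}{k\delta/m}\Bigr)^m,$$
which has modulus at most $2^{-m}$ for $k\ge bm$. Therefore, for every $\rho>1$,
$$1\le2^{-m}\sum_{k\le\lambda bm}|a_k|\le\Bigl(\frac{\rho^{\lambda b}}2\Bigr)^m\sum_{k\ge0}|a_k|\rho^{-k}.$$
The last series converges because $f\in H(\mathbb D)$. Choosing $\rho$ with $\rho^{\lambda b}<2$ and letting $m\to\infty$ gives a contradiction. ∎

In particular, this reproves the theorem of Mouze and Munnier that Theorem A is false for the natural density.
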